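# The number of users of a noncoherent many-antenna channel: the full scaling law and exact asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao, Wu, Shao, Yang and Poor showed that a receiver with $L=\Theta(n^2)$ antennas and no channel state information can serve order $n^2$ users in $n$ channel uses at power $P=\Theta(n^{-2})$. Their converse covers only i.i.d. Gaussian codebooks. They asked for a converse for more general codes, and for the behaviour at larger $L$. We answer both questions. For a fixed payload, and above the single-user threshold, the optimal number of users over all codes has order $n^2\ln(1+\sqrt L\min\{nP,1/n\})$. We also determine the optimal per-user error probability up to $o(1)$ in two regimes, one with growing payload and one with fixed payload.

## 1. Model and previous results

There are $K$ single-antenna users with independent messages $W_k$, uniform on $[M]$, where $M\ge2$. Put $b=\ln M$. User $k$ has codewords $x_{k,1},\dots,x_{k,M}\in\mathbb C^n$, with $n\ge2$. The fading is quasi-static, i.i.d. Rayleigh and unknown. Thus, given $W=(W_k)$, the $L$ antennas observe independent vectors

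$$y_1,\dots,y_L\sim\mathcal{CN}(0,\Sigma),\qquad \Sigma=\Sigma(W)=I+\sum_k x_{k,W_k}x_{k,W_k}^H .$$

The per-user probability of error (PUPE) is $K^{-1}\sum_k\mathbb P(\hat W_k\ne W_k)$. We consider two power constraints:

- the *peak* constraint of [1], $\|x_{k,m}\|^2\le nP$ for all $k,m$;
- the weaker *mean* constraint, $(KM)^{-1}\sum_{k,m}\|x_{k,m}\|^2\le nP$.

Let $\epsilon_{\rm peak}\ge\epsilon_{\rm mean}$ be the corresponding optimal PUPEs. Let $K^*$ be the largest $K$ with $\epsilon_{\rm peak}\le\epsilon$, or $0$ if there is none.

The best previous scaling law I know for this model is [1, Theorem 11]. For fixed $M$, $L=\Theta(n^2)$ and $P=\Theta(n^{-2})$, it shows that order $n^2$ users can be served. Its proof builds on the covariance method of Fengler, Haghighatshoar, Jung and Caire [2]. Its converse argument gives $K=O(n\sqrt L)$, but only for the i.i.d. Gaussian ensemble. Two questions are left open in [1]:

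1. Is there an easily evaluated nonasymptotic multiuser converse for more general codebooks?
2. How does the number of users grow as $L$ increases beyond $n^2$?

Later work treats a common codebook [3, 4]. In [4], the order of the least $P^2L$ is found for up to $n^2/\ln^2n$ users. The multiuser converses in both papers are still ensemble bounds. In related models, a quadratic sample complexity is known for support recovery with random measurement matrices [5], and large-$L$ scaling laws are known for $n=1$ [6].

## 2. New results

Let $h$ be the binary entropy in nats, and define

$$\theta=\frac{KP}{1+KP},\qquad F=n^2\ln\Big(1+\frac{\theta}{n}\sqrt{\frac{Lb}{2}}\Big),\qquad \Lambda=\sqrt L\,\min\Big\{nP,\frac1n\Big\},$$

$$R(\epsilon)=b-h(\epsilon)-\epsilon\ln(M-1).$$

**Theorem 1 (full scaling law).** Fix $M$ and $0<\epsilon<1-1/M$. There are $c,C>0$, depending only on $M$ and $\epsilon$, such that the following holds for all $n,L,P$. If $nP\sqrt L\le c$, then $K^*=0$. If $nP\sqrt L\ge C$, then

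$$c\,n^2\ln(1+\Lambda)\le K^*\le C\,n^2\ln(1+\Lambda).$$

This lower bound is attained by an explicit code. Moreover, as $\Lambda\to\infty$, uniformly in $n$,

$$\frac{1-o(1)}{b}\le\frac{K^*}{n^2\ln\Lambda}\le\frac{1+o(1)}{R(\epsilon)}.\tag{1}$$

So, with enough power, $K^*$ has order $n\sqrt L$ for $L\le n^2$, and only $n^2\ln(L/n^2)$ for $L\gg n^2$. The two constants in (1) agree as $\epsilon\to0$.

**Theorem 2 (growing payload).** Along any sequence of parameters with $M\to\infty$ and $K/(n\ln n)\to\infty$, with $L$ and $P$ arbitrary,

$$\epsilon_{\rm mean}=\Big(1-\frac{F}{Kb}\Big)^++o(1).$$

The same formula holds for $\epsilon_{\rm peak}$ if, in addition, $KP\to\infty$ or $Kb/n^2\to\infty$.

For a fixed payload, let $Z\sim\mathcal N(0,I_M)$, and for $a\in[0,\infty)^M$ put

$$g(a)=\frac1M\,\mathbb E\max_m e^{a_mZ_m-a_m^2/2}.$$

This is the optimal probability of identifying a uniform index $m$ after $a_m$ is added to coordinate $m$ of $Z$. Let $\Phi_M(s)$ be the supremum of $\mathbb E g(a)$ over finitely supported random $a$ with $\mathbb E\,M^{-1}\sum_ma_m\le s$.

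**Theorem 3 (fixed payload).** Fix $M$. Suppose $K/n\to\infty$, $K/n^2\to0$ and $nP\sqrt L/(1+KP)\to s\in(0,\infty)$. Then $\epsilon_{\rm mean}\to1-\Phi_M(s)$. The same holds for $\epsilon_{\rm peak}$ if $KP\to\infty$.

The function $\Phi_M$ is an increasing bijection from $(0,\infty)$ to $(1/M,1)$, and $\Phi_2$ is the standard normal distribution function.

**Theorem 4 (nonasymptotic converses for all codes).** Let $T_L(t)$ be the probability that a Gamma$(L,1)$ variable exceeds $t$, and set

$$\psi_\gamma(\ell)=\sup_{t\ge0}\{T_L((1-\ell)t)-\gamma T_L(t)\}.$$

Every code with PUPE $\epsilon$ under the mean constraint satisfies, for all $\gamma,\mu\ge0$ and $\delta,\tau\in(0,1)$,

$$1-\epsilon\le\frac\gamma M+\frac{\mu nP}{1+KP}+\sup_{0\le\ell<1}\{\psi_\gamma(\ell)-\mu\ell\},\tag{2}$$

$$1-\epsilon\le\frac1M+\frac{2nP\sqrt L}{1+KP},\tag{3}$$

$$1-\epsilon\le\frac{1+2\tau}{(1-\delta)^2}\frac F{Kb}+\frac3{\log_2M}+\frac{n\theta}{\tau K}+ne^{-\delta^2/(2\tau)}.\tag{4}$$

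By revealing the active set, these bounds also apply to the random-access model of [1] with $K_a$ active users, with $K_a$ in place of $K$.

**Corollary 5 (exact constants).** Fix $\epsilon\in(0,1)$.

(a) Fix $P$ and let $M\to\infty$. Provided the right side below is $\omega(n\ln n)$,

$$K^*\sim\frac{n^2}{(1-\epsilon)b}\ln\Big(1+\frac1n\sqrt{\frac{Lb}2}\Big).$$

(b) Fix $P$ and $M$, with $\epsilon<1-1/M$. If $L\to\infty$ and $L=o(n^2)$, then $K^*\sim n\sqrt L/\Phi_M^{-1}(1-\epsilon)$.

(c) In the setting of Theorem 2, suppose $Kb=O(n^2)$. Put $\beta=n\sqrt{2/(Lb)}\,(e^{(1-\epsilon)Kb/n^2}-1)$. If $\limsup\beta<1$, the least energy per bit $nP/\log_2M$ under the mean constraint is asymptotic to

$$\frac{n}{K\log_2M}\cdot\frac\beta{1-\beta}.$$

If $\liminf\beta>1$, then eventually no power suffices.

Parts (a) and (c) follow from Theorem 2 by solving $F=(1-\epsilon)Kb$. Part (b) follows from Theorem 3, since (3) gives $K^*=O(n\sqrt L)$.

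**Scope.** As in [1, Theorem 11], the achievability results assume that all users are active. I do not determine the exact constant for fixed $M$ when $K^*$ has order $n^2$ or more, beyond (1). Nor do I determine it under the peak constraint when $KP$ and $Kb/n^2$ are both bounded.

## 3. Standard tools

Write $\|\cdot\|$ for the operator norm, $\langle A,B\rangle=\operatorname{tr}(AB)$, $Y=(y_i)$ and $S=L^{-1}\sum_iy_iy_i^H$. Below, the $g_j$ are i.i.d. $\mathcal{CN}(0,I_n)$, $a$ is a real vector, and $B$ is a fixed Hermitian matrix.

**(T1)** If $y\sim\mathcal{CN}(0,C)$, the entry $(yy^H)_{ij}$ has variance $C_{ii}C_{jj}$. Hence $\mathbb E\|yy^H-C\|_F^2=(\operatorname{tr}C)^2$. Also $\operatorname{Var}(y^HBy)\le\|C\|^2\|B\|_F^2$.

**(T2)** For i.i.d. unit exponential variables $E_j$, the sub-gamma tail bound [11, §2.4] gives

$$\mathbb P\Big(\sum_ja_j(E_j-1)>\sqrt{2u}\,\|a\|_2+u\|a\|_\infty\Big)\le e^{-u}.$$

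**(T3)** With probability at least $1-2(81e^{-5})^n$,

$$\Big\|\sum_ja_j(g_jg_j^H-I)\Big\|\le10(\sqrt n\|a\|_2+n\|a\|_\infty).$$

To see this, apply (T2) to $\pm a$ with $u=5n$ on a $1/4$-net of the unit sphere of size at most $9^{2n}$.

**(T4)** If $y_j=C_j^{1/2}g_j$, then

$$\operatorname{Var}\Big\|B+\sum_jy_jy_j^H\Big\|_F\le2\sum_j\|C_j\|\operatorname{tr}C_j.$$

This is the Gaussian Poincaré inequality [11, §3.7]. The real coordinates of the $g_j$ have variance $1/2$, and the squared gradient is at most $4\sum_j\|C_j\|\|y_j\|^2$.

**(T5)** (Matrix Chernoff bound [12].) Let $\Gamma$ be a sum of independent positive semidefinite $n\times n$ matrices, each of norm at most $\tau$, with $\mathbb E\Gamma=I$. Then $\mathbb P(\lambda_{\min}(\Gamma)<1-\delta)\le ne^{-\delta^2/(2\tau)}$.

**(T6)** For $t>n$ and $p,r>0$,

$$\mathbb P\Big(\Big\|B-p\sum_{j\le t}g_jg_j^H\Big\|_F\le r\Big)\le\Big(\frac{2er^2}{n^2(t-n)p^2}\Big)^{n^2/2}.$$

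Indeed, put $m=t-n$. In the $n^2$ real coordinates on and above the diagonal, the complex Wishart density [13] is

$$\frac{\det(A)^me^{-\operatorname{tr}A}}{\pi^{n(n-1)/2}\prod_{j=0}^{n-1}(m+j)!}.$$

Its numerator is at most $(m/e)^{mn}$, and $(m+j)!\ge\sqrt{2\pi m}\,(m/e)^mm^j$. So the density is at most $(\pi m)^{-n^2/2}$. The event lies in a coordinate ball of radius $r/p$, whose volume is at most $(2\pi er^2/(n^2p^2))^{n^2/2}$.

## 4. Proof of (2) and (3)

We apply the hypothesis-testing converse of [7] to each user, and then couple the users through a trace identity.

Fix $k$, reveal all other messages, and let $\Sigma_{-k}=\Sigma-x_{k,W_k}x_{k,W_k}^H$. Put

$$u_m=\Sigma_{-k}^{-1/2}x_{k,m},\qquad \ell_{k,m}=\frac{\|u_m\|^2}{1+\|u_m\|^2}.$$

Then $\ell_{k,W_k}=x_{k,W_k}^H\Sigma^{-1}x_{k,W_k}$. Therefore

$$\sum_k\ell_{k,W_k}=n-\operatorname{tr}\Sigma^{-1}\le n-n^2/\operatorname{tr}\Sigma.$$

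Jensen's inequality and $\mathbb E\operatorname{tr}\Sigma\le n(1+KP)$ give

$$\frac1K\sum_k\mathbb E\,\ell_{k,W_k}\le\frac{nP}{1+KP}.\tag{5}$$

Whiten the observations by $\Sigma_{-k}^{-1/2}$. Under message $m$, their law is $\mathsf P_m=\mathcal{CN}(0,I+u_mu_m^H)^{\otimes L}$. Let $\mathsf Q=\mathcal{CN}(0,I)^{\otimes L}$, and let $\hat u_m$ be a unit vector parallel to $u_m$. Then

$$\frac{d\mathsf P_m}{d\mathsf Q}=(1-\ell_{k,m})^L\exp\Big(\ell_{k,m}\sum_i|\hat u_m^Hy_i|^2\Big).\tag{6}$$

The sum in (6) is Gamma$(L,1)$ under $\mathsf Q$. Under $\mathsf P_m$ it is such a variable divided by $1-\ell_{k,m}$. By the Neyman–Pearson lemma, the decoding regions $\mathcal D_m$ of user $k$ satisfy

$$\mathsf P_m(\mathcal D_m)\le\gamma\mathsf Q(\mathcal D_m)+\psi_\gamma(\ell_{k,m}).$$

These regions are disjoint, so averaging gives $1-\epsilon\le\gamma/M+K^{-1}\sum_k\mathbb E\psi_\gamma(\ell_{k,W_k})$. Together with (5), this proves (2).

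For $\gamma=1$, the quantity $\psi_1(\ell)$ is a total variation distance. If $\ell\le1/2$, then $D(\mathsf Q\|\mathsf P_m)=-L(\ell+\ln(1-\ell))\le L\ell^2$, and Pinsker's inequality gives $\psi_1(\ell)\le\sqrt L\,\ell$. If $\ell>1/2$, then $\psi_1(\ell)\le1\le2\ell$. Taking $\mu=2\sqrt L$ proves (3). ∎

## 5. Proof of (4)

The next lemma writes information as a cumulative prediction risk, an idea familiar from [9].

**Lemma 6.** Let $W$ be any finite random variable. Let $G$ and $\Gamma\succeq\alpha I$ be functions of $W$, where $\alpha>0$, and let $\Gamma_0$ be a Hermitian function of $G$. Suppose

$$\mathbb E(\operatorname{tr}\Gamma)^2\le D,\qquad\mathbb E\|\Gamma-\Gamma_0\|_F^2\le V.$$

If, given $W$, the observation $Y'=(y_i')$ consists of $L$ independent $\mathcal{CN}(0,\Gamma)$ vectors, then

$$I(W;Y'\mid G)\le\frac{D+V}{2\alpha^2}\ln\Big(1+\frac{LV}D\Big).$$

*Proof.* Let $\hat\Gamma_i=\mathbb E[\Gamma\mid G,y_1',\dots,y_i']$, so $\hat\Gamma_i\succeq\alpha I$. The relative entropy between centred complex Gaussians is the Bregman divergence of $-\ln\det$. On $\{A\succeq\alpha I\}$, the Hessian of $-\ln\det$ is at most $\alpha^{-2}$ in the Frobenius norm. Hence

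$$I(W;y_{i+1}'\mid G,y_1',\dots,y_i')\le\mathbb E\,\mathrm{KL}\big(\mathcal{CN}(0,\Gamma)\,\|\,\mathcal{CN}(0,\hat\Gamma_i)\big)\le\frac{\mathbb E\|\Gamma-\hat\Gamma_i\|_F^2}{2\alpha^2}.$$

For $i\ge1$, compare $\hat\Gamma_i$ with the estimator $(1-s)\Gamma_0+\frac si\sum_{j\le i}y_j'y_j'^H$. By (T1), its mean squared error is at most $(1-s)^2V+s^2D/i$. Optimising over $s$ gives

$$\mathbb E\|\Gamma-\hat\Gamma_i\|_F^2\le Dq_i,\qquad q_i=\frac{V}{D+iV}.$$

This also holds for $i=0$. Finally, $q_i\le(1+q_i)\ln(1+q_i)\le(1+V/D)\ln(1+q_i)$, and $\sum_{i<L}\ln(1+q_i)=\ln(1+LV/D)$. ∎

**Step 1: normalising an arbitrary code.** For $c\in[0,1]^{KM}$, put

$$A(c)=I+\frac1M\sum_{k,m}c_{k,m}x_{k,m}x_{k,m}^H.$$

Brouwer's theorem gives $c$ such that, with $A=A(c)$,

$$c_{k,m}=\tau/\max\{\tau,\,x_{k,m}^HA^{-1}x_{k,m}\}.$$

This is a regularised robust scatter matrix of the kind studied in [8]. Define

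$$u_{k,m}=\sqrt{c_{k,m}}\,A^{-1/2}x_{k,m},\qquad z_{k,m}=\|u_{k,m}\|^2,\qquad\Gamma=A^{-1}+\sum_ku_{k,W_k}u_{k,W_k}^H.$$

Then $z_{k,m}\le\tau$, and $z_{k,m}<\tau$ implies $c_{k,m}=1$. Also $\mathbb E\Gamma=I$. Since $\operatorname{tr}A\le n(1+KP)$,

$$\frac1M\sum_{k,m}z_{k,m}=n-\operatorname{tr}A^{-1}\le n\theta.\tag{7}$$

By independence, $\mathbb E(\operatorname{tr}\Gamma)^2\le n^2+n\tau$.

Split $A^{-1}$ into equal summands of norm at most $\tau$. Then (T5) shows that the event $\mathcal E=\{\Gamma\succeq(1-\delta)I\}$ fails with probability at most $\zeta=ne^{-\delta^2/(2\tau)}$.

**Step 2: revealing the strong codewords.** Sort the $KM$ pairs $(k,m)$ so that their values satisfy $z_1\le z_2\le\cdots$. Let $j_1$ be the number of values below $\tau$. By (7),

$$j_1/M\ge K-n\theta/\tau.\tag{8}$$

Fix $j\le j_1$, and call the first $j$ pairs *hidden*. Let $G_k=0$ if $(k,W_k)$ is hidden, and $G_k=W_k$ otherwise. Put

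$$G=(G_k),\qquad\eta_j=1-\frac j{KM},\qquad V_j=\frac1M\sum_{i\le j}z_i^2\le\tau n\theta.$$

Fano's inequality gives $I(W;Y)\ge KR(\epsilon)$. Concavity of $h$ gives $H(G)\le K(h(\eta_j)+\eta_jb)$. Also $I(W;Y)\le H(G)+I(W;Y\mid G)$.

The matrix

$$\Sigma-A^{1/2}\Gamma A^{1/2}=\sum_k(1-c_{k,W_k})x_{k,W_k}x_{k,W_k}^H$$

is positive semidefinite. It is determined by $G$, because $c=1$ on hidden pairs. So $Y$ can be simulated from $G$ and a sample $Y'$ with covariance $\Gamma$. Hence $I(W;Y\mid G)\le I(W;Y'\mid G)$.

The users remain independent given $G$. Thus $\Gamma_0=\mathbb E[\Gamma\mid G]$ satisfies $\mathbb E\|\Gamma-\Gamma_0\|_F^2\le V_j$.

Let $\pi=\mathbb P(\mathcal E)$. Revealing whether $\mathcal E$ holds gives

$$I(W;Y'\mid G)\le\ln2+\zeta Kb+\pi I(W;Y'\mid G,\mathcal E).$$

If $\pi>0$, apply Lemma 6 conditionally on $\mathcal E$, with $D=(n^2+n\tau)/\pi$ and $V=V_j/\pi$. The factors $\pi$ cancel. Writing $\rho=(1+2\tau)/(1-\delta)^2$, we obtain, for every $j\le j_1$,

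$$K\big[R(\epsilon)-h(\eta_j)-(\eta_j+\zeta)b\big]\le\ln2+\frac{\rho n^2}2\ln\Big(1+\frac{LV_j}{n^2}\Big).\tag{9}$$

**Step 3: combining the inequalities.** Put

$$t_0=K\Big(\epsilon+\zeta+\frac3{\log_2M}\Big),\qquad\nu=\frac b{\rho n^2},\qquad\phi(t)=n\sqrt{\frac{2\nu}L}\,e^{\nu(t-t_0)}\mathbf 1_{t>t_0}.$$

Since $R(\epsilon)\ge(1-\epsilon)b-\ln2$ and $h\le\ln2$, inequality (9) gives

$$V_j\ge\frac{n^2}L\big(e^{2\nu(j/M-t_0)^+}-1\big)=\int_0^{j/M}\phi^2.$$

Set $d_i=M\int_{(i-1)/M}^{i/M}\phi^2$. Then $\sum_{i\le j}(d_i-z_i^2)\le0$ for all $j\le j_1$. For $\xi>0$, concavity of the square root gives

$$\sqrt{d_i+\xi}\le\sqrt{z_i^2+\xi}+\frac{d_i-z_i^2}{2\sqrt{z_i^2+\xi}}.$$

The weights $(z_i^2+\xi)^{-1/2}$ are positive and nonincreasing. By Abel summation, the last terms therefore have a nonpositive sum over $i\le j_1$. Let $\xi\to0$, and use (7) and Cauchy–Schwarz:

$$n\theta\ge\frac1M\sum_{i\le j_1}\sqrt{d_i}\ge\int_0^{j_1/M}\phi=n\sqrt{\frac2{\nu L}}\big(e^{\nu(j_1/M-t_0)^+}-1\big).$$

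Thus $j_1/M-t_0\le\nu^{-1}\ln(1+\theta\sqrt{\nu L/2})\le\rho F/b$. Together with (8), this is (4). ∎

## 6. Proof of Theorem 2

For the converse, take $\tau=\sqrt{n/(K\ln n)}$ in (4). Then $\tau\ln n\to0$ and $n/(\tau K)\to0$, so the last three terms vanish. Now let $\delta\to0$.

For achievability, put $\kappa=Kb/n^2$. By passing to subsequences, we may assume that $\min\{1,F/(Kb)\}\to f$, and that $\kappa$ is bounded or tends to infinity. If $f=0$ there is nothing to prove. Otherwise fix $\delta\in(0,1)$, and silence all but

$$K'=\Big\lfloor\frac{\min\{K,F/b\}}{1+2\delta}\Big\rfloor$$

users. It suffices to decode all but $\delta K'$ of these with probability tending to one.

We use Gaussian random codes. At the end, codewords with too much energy are replaced by zero, and the decoder is left unchanged. This increases the error by at most the probability that such a codeword is sent.

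### Case A: $\kappa\to\infty$

This case uses $K/n\to\infty$, but does not use $M\to\infty$.

Draw the codewords from $\mathcal{CN}(0,pI)$ with $p=P/\kappa$. The probability that some transmitted energy exceeds $nP$ is at most $K2^ne^{-\kappa n/2}$. This tends to zero because $K\le2\kappa n^2$. So the peak constraint can be enforced.

Decode by minimising $\|S-\Sigma(w)\|_F$ over message tuples $w$. Put $r^2=2\kappa n^2(1+KP)^2/L$. By (T1),

$$\mathbb E\|S-\Sigma\|_F^2=\mathbb E(\operatorname{tr}\Sigma)^2/L\le r^2/\kappa.$$

So the true tuple lies within distance $r$ with probability tending to one.

If $w$ has $t\ge\delta K'$ wrong entries, their $t$ codewords are independent of $S$ and of the transmitted codewords. Let $\lambda=\theta\sqrt{Lb/2}/n$. Then

$$\frac{2er^2}{n^2(t-n)p^2}=\frac{2e\kappa^4K}{(t-n)\lambda^2}=O(\kappa^4/\lambda^2).$$

Moreover, $\ln(1+\lambda)=F/n^2\ge(f-o(1))\kappa$. By (T6), the probability that some such $w$ lies within distance $r$ is at most

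$$\exp\big(K'b-n^2\ln\lambda+O(n^2\ln\kappa)\big)=\exp\big(K'b-(1-o(1))F\big)\to0.$$

### Case B: $\kappa$ bounded

Here $b/n=\kappa n/K\to0$. So $n\to\infty$, and eventually $K\le n^2$. Since $F/(Kb)\le(n/K)\sqrt{L/(2b)}$ and $f>0$, we also have $L/b\to\infty$.

**The code.** We use an exponential power allocation, as for sparse superposition codes [10], but apply it to the matrices $xx^H$. Put

$$\nu=\frac{(1+2\delta)b}{n^2},\qquad\sigma=\frac{1+KP}{\sqrt L},\qquad v_k=\sigma^2e^{2\nu(K'+1-k)},\qquad p_k^2=(1-e^{-2\nu})v_k.$$

Then $\nu\to0$, and

$$v_k=\sigma^2+\sum_{j\ge k}p_j^2,\qquad np_k\sim\sqrt{2(1+2\delta)bv_k}.\tag{10}$$

Since $\nu K'\le F/n^2$,

$$\sum_kp_k=\sigma\sqrt{\coth(\nu/2)}\,(e^{\nu K'}-1)\le\frac{(1+o(1))KP}{\sqrt{1+2\delta}}.$$

The ratios $p_j/p_k$ are bounded, so $\max_kp_k=O(P)$.

Draw $x_{k,m}\sim\mathcal{CN}(0,p_kI)$ independently. By (T2) and $K\le n^2$, with probability tending to one every transmitted energy is at most $(1+\delta/2)np_k$. Since $1+\delta/2<\sqrt{1+2\delta}$, the mean constraint can be enforced, with all energies $O(nP)$.

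If $KP\to\infty$, run the construction at power $P'=\sqrt{P/K}$. Then $KP'\to\infty$, so $F$ changes by a factor $1+o(1)$. Also $P'=o(P)$, so the peak constraint holds.

**The decoder.** Put $u=(1+\delta)b$ and $X_{k,m}=x_{k,m}x_{k,m}^H-p_kI$. For a tuple $w$, define the residuals

$$B_k(w)=S-\Big(1+\sum_jp_j\Big)I-\sum_{j<k}X_{j,w_j}.$$

Say that $w$ *passes test $k$* if

$$\langle B_k(w),X_{k,w_k}\rangle>p_k\big(\sqrt{2u}\,\|B_k(w)\|_F+u\|B_k(w)\|\big).\tag{11}$$

The decoder outputs a tuple that fails the fewest tests. Let $\eta=\delta^2/4$.

**Tuples with many errors fail many tests.** Fix $W$ and a tuple $w$ with $t$ wrong entries. Condition on $Y$ and the transmitted codewords. Then expose the $t$ wrong codewords in increasing order of $k$.

When $x_{k,w_k}$ is exposed, $B_k(w)$ is already determined. By (T2), applied to its eigenvalues, test $k$ is passed with conditional probability at most $e^{-u}$. Hence $w$ fails at most $\eta K'$ tests with probability at most $2^{K'}e^{-u(t-\eta K')}$.

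There are at most $2^{K'}$ sets of wrong positions, and at most $e^{bt}$ tuples for each set of size $t$. So the probability that some tuple with $t\ge\delta K'$ fails at most $\eta K'$ tests is at most

$$4^{K'}e^{-\delta^2bK'/2}\to0.$$

**The true tuple fails few tests.** All estimates below are uniform in $k$. Write $X_j=X_{j,W_j}$. Then $B_k(W)=N+U$, where $N=S-\Sigma$ and $U=\sum_{j\ge k}X_j$. By (T3) and $K/n\to\infty$,

$$\|\Sigma\|\le1+KP+O_{\mathbb P}\big(P\sqrt{nK}+nP\big)=(1+o_{\mathbb P}(1))\,\sigma\sqrt L.$$

By (T1) and (T4), $\|U\|_F\le n\sqrt{v_k-\sigma^2}+O_{\mathbb P}(\sqrt{nv_k})$. Conditionally on the transmitted codewords, the same tools give

$$\mathbb E\|N+U\|_F^2=\|U\|_F^2+\frac{(\operatorname{tr}\Sigma)^2}L,\qquad\operatorname{Var}\|N+U\|_F\le\frac{2n\|\Sigma\|^2}L.$$

Therefore $\|N+U\|_F\le(1+o_{\mathbb P}(1))\,n\sqrt{v_k}$.

Next apply (T3) to $U$ and to $\Sigma^{-1/2}N\Sigma^{-1/2}$. Using (10) and $b=o(n)$, we get

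$$\|N+U\|=O_{\mathbb P}\big(\sqrt{v_k}\,(\sqrt n+n/\sqrt L)\big).$$

Since $b=o(\min\{n,L\})$, the right side of (11) is at most

$$(1+o_{\mathbb P}(1))\,np_k\sqrt{2uv_k}=(1+o_{\mathbb P}(1))\sqrt{\frac{1+\delta}{1+2\delta}}\;n^2p_k^2.$$

The left side of (11) is

$$\|X_k\|_F^2+\langle U-X_k,X_k\rangle+\langle N,X_k\rangle.$$

The first term is $(1+o_{\mathbb P}(1))n^2p_k^2$, by the law of large numbers. The second is centred given $X_k$, with variance at most $v_k\|X_k\|_F^2$. The third is centred given the transmitted codewords, with variance at most $\|\Sigma\|^2\|X_k\|_F^2/L$. By (10), both are $O_{\mathbb P}(n^2p_k^2/\sqrt b)$.

So the true tuple fails each test with probability $o(1)$. By Markov's inequality, it fails at most $\eta K'$ tests with probability tending to one. The decoder then makes fewer than $\delta K'$ errors with probability tending to one. ∎

## 7. Proof of Theorem 1

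**Upper bounds.** Inequality (3) shows that $K^*=0$ when $nP\sqrt L$ is small. It also gives $K^*=O(n\sqrt L)$ for all $P$. If $nP\sqrt L\ge1$ and $\Lambda<1$, then $n\sqrt L=n^2\Lambda$, and this is the required bound.

For $\Lambda\ge1$, fix $R'\in(0,R(\epsilon))$. Choose $\delta\le1/2$ with

$$(1-\delta)^2\big(R(\epsilon)-h(\delta)-\delta b\big)>R'.$$

Consider a code with PUPE at most $\epsilon$ and with $x=K/n^2$ large. Since $R$ is decreasing on $[0,1-1/M]$, inequality (9) applies. Take $\tau=n\theta/(\delta K)$ and $j=j_1$, so that $\eta_j\le\delta$ by (8).

We have $\tau\le1/(\delta xn)$. Hence $\tau$ and $\zeta$ tend to zero as $x\to\infty$, uniformly in the other parameters. Also

$$\frac{LV_j}{n^2}\le\frac{L\theta^2}{\delta K}\le\frac{LK}\delta\min\{P,n^{-2}\}^2=\frac{x\Lambda^2}\delta.$$

So (9) becomes

$$x\big(R(\epsilon)-h(\delta)-\delta b-o(1)\big)\le\frac{1+o(1)}{(1-\delta)^2}\Big(\ln(1+\Lambda)+\tfrac12\ln\frac x\delta\Big).$$

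Therefore $x\le\max\{x_0,\ln(1+\Lambda)/R'\}$, where $x_0$ depends only on $M,\epsilon,R'$. This proves both remaining upper bounds.

**The lower bound in (1).** Take $K=\lfloor n^2\ln\Lambda/b\rfloor$. Eventually $K\ge n^2$, so $\theta\sqrt L/n\ge\Lambda/2$. Thus $F\ge n^2(\ln\Lambda-O(1))$. Case A of Section 6 applies with $f=1$ and gives $\epsilon_{\rm peak}\to0$.

**The explicit code.** Let $\omega=e^{2\pi\mathrm i/M}$, $\chi=1/(M+1)$ and $C_0=4/(\chi\sqrt\epsilon)$. First suppose that $\sqrt L\ge C_0$ and $nP\sqrt L\ge C_0$. Put

$$r=\min\{n-1,\lfloor\sqrt L/C_0\rfloor\},\qquad E=\min\{nP,1/r\}.$$

Let $q$ be the largest integer with $E\chi^q\sqrt L\ge4/\sqrt\epsilon$. Then $q\ge1$.

Take a simple graph on $[n]$ with maximum degree at most $r$ and $\lfloor nr/2\rfloor$ edges. A circulant graph, together with a matching when $r$ is odd, will do. Assign $q$ users to each edge $i<j$. User $t\in\{0,\dots,q-1\}$ on this edge sends message $m_t$ as

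$$\sqrt{E\chi^t/2}\,(\mathbf e_i+\omega^{m_t}\mathbf e_j),$$

where the $\mathbf e_i$ are the coordinate vectors. The peak constraint holds. Every diagonal entry of $\Sigma$ is at most $1+rE\le2$, and

$$\Sigma_{ji}=\frac E2\sum_{t<q}\chi^t\omega^{m_t}.$$

If two message tuples on this edge first differ at index $t$, their values of $\Sigma_{ji}$ differ by at least

$$\frac{E\chi^t}2\Big(2\sin\frac\pi M-\frac{2\chi}{1-\chi}\Big)\ge\frac{E\chi^t}M\ge E\chi^q.$$

By (T1), $\mathbb E|S_{ji}-\Sigma_{ji}|^2\le4/L$. So rounding $S_{ji}$ to the nearest possible value decodes the whole edge, except with probability at most $16/(LE^2\chi^{2q})\le\epsilon$.

This code has at least $qnr/3$ users. If $r<n-1$, that is at least $n\sqrt L/(6C_0)\ge n^2\Lambda/(6C_0)$. If $r=n-1$, then $E\sqrt L\ge\Lambda$, so $q\ge c\ln(1+\Lambda)$. The lower bound follows in both cases.

Finally suppose $\sqrt L<C_0$. Then $n^2\ln(1+\Lambda)\le C_0n$, so $\lfloor n/2\rfloor$ users suffice. Give each user its own pair of coordinates and the codewords $\sqrt{nP/2}\,(1,\omega^m)$. At one antenna, the ratio of the two received coordinates tends in probability to $\omega^m$ as $nP\to\infty$. Since $nP\ge C/C_0$, a large enough $C$ gives error at most $\epsilon$. ∎

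## 8. Proof of Theorem 3

**Properties of $\Phi_M$.** By definition, $\Phi_M$ is concave and nondecreasing, and it tends to $1$ at infinity. A total variation bound gives $1/M\le g(a)\le1/M+M^{-1}\sum_ma_m$, so $\Phi_M(0+)=1/M$. Since $g$ is continuous and less than $1$, Markov's inequality shows that $\Phi_M(s)<1$. These facts give the stated bijection.

For $M=2$, $g(a)$ is the normal distribution function evaluated at $\frac12\sqrt{a_1^2+a_2^2}$. This argument is at most $\frac12(a_1+a_2)$, with equality when $a_2=0$. Concavity of the normal distribution function on $[0,\infty)$ then identifies $\Phi_2$.

The hypotheses of the theorem imply $n,L\to\infty$.

**Converse.** In the notation of Section 4, put $a_m=\sqrt L\,\ell_{k,m}$. Given the other messages, user $k$ succeeds with probability at most $M^{-1}\mathbb E_{\mathsf Q}\max_m d\mathsf P_m/d\mathsf Q$. We claim that this is at most $g(a)+o(1)$, uniformly over codes with $\max_ma_m\le H$, for each fixed $H$.

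By compactness, it suffices to consider sequences along which $a$ and the Gram matrix of the $\hat u_m$ converge. By (6),

$$\ln\frac{d\mathsf P_m}{d\mathsf Q}=a_m\xi_m-\frac{a_m^2}2+o(1),\qquad\xi_m=L^{-1/2}\sum_i\big(|\hat u_m^Hy_i|^2-1\big).$$

By Lyapunov's central limit theorem, $(\xi_m)$ converges under $\mathsf Q$ to a centred Gaussian vector. Its variances are $1$, and its covariances are $\lim|\hat u_m^H\hat u_{m'}|^2\ge0$.

Each likelihood ratio has mean one, and so does its limit. Hence the ratios are uniformly integrable, and the expected maximum converges.

Slepian's inequality [14] states that a centred Gaussian vector with nonnegative covariances satisfies $\mathbb P(\xi_m\le t_m\text{ for all }m)\ge\prod_m\mathbb P(\xi_m\le t_m)$. So the limiting expected maximum is at most its value for independent coordinates. This proves the claim.

Now average over $k$ and the other messages. By (5), $\mathbb E\,M^{-1}\sum_ma_m\le s+o(1)$. Markov's inequality gives

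$$1-\epsilon_{\rm mean}\le\Phi_M(s)+Ms/H+o(1).$$

Let $H\to\infty$.

**Achievability.** Fix $\delta>0$. Choose a finitely supported law with $\mathbb E\,M^{-1}\sum_ma_m<s$ and $\mathbb Eg(a)>\Phi_M(s)-\delta$. Give the users vectors $a_k$ from its support, with empirical distribution converging to this law. Put $\alpha=1+KP$ and

$$x_{k,m}=\big(\alpha a_{k,m}/\sqrt L\big)^{1/2}e_{k,m},$$

where the $e_{k,m}$ are independent uniform unit vectors. Eventually the mean constraint holds, and all energies are $O(nP)$. The receiver adds independent white noise so that its covariance, averaged over codebooks and messages, is exactly $\alpha I$.

Fix a user $k$, and condition on its message and codebook. For unit vectors $e,e'$ and a uniform unit vector $v$, we have $\mathbb E|e^Hvv^He'|^2\le2/n^2$. So the contribution of the other users to each covariance entry in the directions $e_{k,m},e_{k,m'}$ has variance

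$$O\big(K\alpha^2/(Ln^2)\big)=o(\alpha^2/L).$$

The mean covariance of the noise and the other users is $\alpha(1-O(1/(n\sqrt L)))I$. Also, over the random codebook, $e_{k,m}^He_{k,m'}\to0$ in probability for $m\ne m'$.

Thus, given all codewords and messages, the vector $(e_{k,m}^Hy_i/\sqrt\alpha)_{m\le M}$ has covariance $I+o_{\mathbb P}(1)$, with diagonal entries

$$1+\frac{a_{k,m}\mathbf 1_{m=W_k}+o_{\mathbb P}(1)}{\sqrt L}.$$

By the central limit theorem, the statistics $L^{-1/2}\sum_i(|e_{k,m}^Hy_i|^2/\alpha-1)$ converge jointly to $Z_m+a_{k,m}\mathbf 1_{m=W_k}$.

The optimal rule for this limiting experiment has polyhedral decision regions. Applied to our statistics, it therefore succeeds with probability $g(a_k)+o(1)$. The error term is uniform, because $a_k$ takes finitely many values. Averaging over users and letting $\delta\to0$ proves the result for the mean constraint.

If $KP\to\infty$, use the power $\sqrt{P/K}$. This leaves $s$ unchanged and satisfies the peak constraint. ∎
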